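# Sharp Cheeger inequalities for coexact forms, with and without curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulanger and Courtois bounded the first eigenvalue on coexact 1-forms below by an isoperimetric constant for loops, under curvature and diameter bounds. Later refinements lose a factor $\sqrt{\mathrm{vol}}$. In dimension 3 we replace the curvature hypothesis by doubling and a Poincaré inequality for functions. For rational homology spheres we replace the square root of the volume by its logarithm, divided by the classical Cheeger constant. Both bounds are sharp up to constants. We also prove Cheeger and Buser inequalities in every degree under lower curvature bounds, with collapse allowed.

## 1. Introduction

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge3$, volume $V$ and diameter $D$. For $0\le p\le n-1$, let $\lambda_p$ be the least eigenvalue of the Hodge Laplacian $\Delta$ on coexact $p$-forms. Thus $\lambda_p=\lambda_{n-1-p}$. Define
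$$h_p=\inf_Z\frac{\mathbf M(Z)}{\operatorname{Fill}(Z)},\qquad \operatorname{Fill}(Z)=\inf\{\mathbf M(S):\partial S=Z\},$$
where $\mathbf M$ is mass, $S$ is a real normal $(p+1)$-current, and $Z$ ranges over nonzero boundaries of such currents. Then $h_{n-1}$ is the classical Cheeger constant. The constant $h_1$ is that of Boulanger and Courtois: the infimum of length over stable filling area among rationally null-homologous loops (see §2). For $r>0$ put
$$v(r)=\inf_x\operatorname{vol}B(x,r),\qquad \nu(r)=V/v(r).$$
We have $\nu(r)=1$ for $r>D$. If $\operatorname{Ric}\ge-r^{-2}$, Bishop–Gromov gives $\nu(r)\le e^{C_nD/r}$.

### Previous results

* Boulanger and Courtois [BC] proved $\lambda_1\ge\min(1,Ch_1)^2$. Their constant depends on $D$ and on two-sided sectional curvature bounds. They note that a lower bound on the curvature operator suffices, as does a lower Ricci bound when $n=3$. They ask for a version in other degrees.
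* Lipnowski–Stern [LS] and Rudd [R1] proved related inequalities for hyperbolic manifolds, with losses polynomial in $V$.
* Zung [Z, Theorem 3.4] compared $\lambda_p^{-1/2}$ with the filling constant $h_p^{-1}$ in every degree and in both directions, up to additive constants and a factor $C\sqrt V$. He assumes bounded geometry, which excludes collapse.
* Rudd [R2, Theorem 0.3] proved $\sqrt{\lambda_1}\ge h_1/(C\sqrt V)$ whenever a first eigenform satisfies $\|d\beta\|_\infty\le C\|d\beta\|_2$. This recovers [BC]. He obtains $C=1.04$ for hyperbolic 3-manifolds with injectivity radius greater than 1 and $\lambda_1<1$.

### New results

Say that a complete manifold satisfies $\mathrm{PI}(C_0,r)$ if, for every ball $B$ of radius $\rho\le50r$ and every $f\in W^{1,1}_{\rm loc}$,
$$\operatorname{vol}(2B)\le C_0\operatorname{vol}(B),\qquad \int_B|f-f_B|\le C_0\,\rho\int_{2B}|df|.$$
Here $f_B$ is the mean of $f$ on $B$. This condition involves no derivatives of the metric. If $\operatorname{Ric}\ge-r^{-2}$, it holds on every cover of $M$ with $C_0=C_0(n)$, by Bishop–Gromov and [Bu].

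Let $\hat M$ be the maximal free abelian cover of $M$, so $\hat M=M$ when $b_1(M)=0$.

**Theorem 1.** *Let $n=3$ and suppose that $\hat M$ satisfies $\mathrm{PI}(C_0,r)$. Write $\nu=\nu(r)$. There is $c=c(C_0)>0$ such that:*

*(a)* $\sqrt{\lambda_1}\ge c\,h_1/\sqrt\nu$. *In particular, $\sqrt{\lambda_1}\ge c\,h_1$ if $r>D$.*

*(b) If $b_1(M)=0$, then*
$$\sqrt{\lambda_1}\ \ge\ c\,h_1\Big(1+\frac{\log 2\nu}{r\,h_2}\Big)^{-1}.$$

For hyperbolic rational homology spheres with injectivity radius at least $\varepsilon$, we have $\nu(1)\le C(\varepsilon)V$ and $h_2\le C(\varepsilon)$. So (b) gives
$$\sqrt{\lambda_1}\ \ge\ c(\varepsilon)\,\frac{h_1h_2}{\log(2+V)}.$$
In an expander family of such manifolds, the loss $\sqrt V$ of [Z, R2] therefore becomes $\log V$.

Write $\Delta=\nabla^*\nabla+\mathcal W_q$ on $q$-forms.

**Theorem 2.** *Let $0\le p\le n-1$, $\operatorname{Ric}\ge-r^{-2}$ and $\nu=\nu(r)$.*

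*(a) If $\mathcal W_{p+1}\ge-r^{-2}$, then $\lambda_p\ge c_nh_p^2/\nu$ and $\lambda_p\ge c_nh_p^2-r^{-2}$.*

*(b) If $\mathcal W_p\ge-r^{-2}$, then $\lambda_p\le C_n\nu\,h_p^2$.*

A lower bound on the curvature operator bounds every $\mathcal W_q$ below [GM]. So under the hypotheses of [BC], $\lambda_p$ is comparable to $h_p^2$ in every degree, with no truncation at 1. Compared with [Z], there is no injectivity radius bound, no upper curvature bound and no additive error. Since $\mathcal W_1$ and $\mathcal W_{n-1}$ are both conjugate to $\operatorname{Ric}$, a lower Ricci bound alone gives, in every dimension,
$$c_n\,h_{n-2}^2/\nu\ \le\ \lambda_1\ \le\ C_n\nu\,h_1^2 .$$

In dimension 3 the diameter-free bound holds with Cheeger's original constant.

**Theorem 3.** *If $n=3$ and $\operatorname{Ric}\ge-K$ with $K\ge0$, then $\lambda_1\ge h_1^2/4-2K$.*

**Theorem 4 (sharpness).** *Write $\nu=\nu(1)$. There is an absolute constant $C$ for which the following examples exist.*

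*(a) Metrics on the Heisenberg 3-manifold with $|\sec|\le C$, $D\to\infty$, $\nu\ge e^D/C$, $h_2\ge1/C$, $\lambda_1<1$ and $\sqrt{\lambda_1}\le Ch_1/\sqrt\nu$.*

*(b) For each $\kappa\in(0,1]$, three-dimensional lens spaces with $|\sec|\le C$, $\nu\to\infty$, $h_2\ge\kappa/C$ and $\sqrt{\lambda_1}\le C\kappa h_1/\log\nu$.*

*(c) For each $n\ge4$, metrics on $S^4\times T^{n-4}$ with $\sec\ge0$, bounded diameter, $h_1\ge c_n>0$ and $\lambda_1\to0$.*

Thus both parts of Theorem 1 are sharp, and $b_1=0$ cannot be dropped from part (b). The constant of [BC] must decay exponentially in $D$. In dimensions $n\ge4$, their inequality fails if sectional curvature is only bounded below. These examples are collapsed, and we do not claim sharpness among hyperbolic manifolds.

## 2. Duality

We write $\|\cdot\|_\infty$ for the supremum of the comass. Comass agrees with the Euclidean norm on 1-forms, and on all forms when $n=3$. In general the two are equivalent up to a dimensional constant. For a smooth $p$-form $\beta$, put
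$$N(\beta)=\inf\{\|\beta+z\|_\infty: z\text{ smooth and closed}\}.$$
The following duality is standard.

**Lemma 5.** *$h_p$ is the largest constant such that $h_pN(\beta)\le\|d\beta\|_\infty$ for all $\beta$.*

*Proof.* Suppose $N(\beta)>0$. Hahn–Banach gives a current $Z$ of mass 1 that vanishes on closed forms and has $Z(\beta)=N(\beta)$. It is a cycle with zero real homology class, so it bounds a normal current. Hence $h_pN(\beta)\le h_p\operatorname{Fill}(Z)\|d\beta\|_\infty\le\|d\beta\|_\infty$.

Conversely, let $Z$ be a boundary. Extending the functional $d\beta\mapsto Z(\beta)$ by Hahn–Banach shows that
$$\operatorname{Fill}(Z)=\sup\{Z(\beta):\|d\beta\|_\infty\le1\}.\tag{1}$$
Also $Z(\beta)\le\mathbf M(Z)N(\beta)$. So if the inequality of the lemma holds with a constant $h$, then $h\operatorname{Fill}(Z)\le\mathbf M(Z)$. ∎

We now check that $h_1$ is the constant of [BC]. Embed $M$ isometrically in Euclidean space and let $Z=\partial S$. By [F1, 4.2.24] and lower semicontinuity of mass, there are polyhedral chains $S_j\to S$, supported in shrinking neighbourhoods of $M$, with $\mathbf M(\partial S_j)\to\mathbf M(Z)$. Make their coefficients rational and project them to $M$. By (1), Fill is weakly lower semicontinuous. So integral Lipschitz cycles suffice in the definition of $h_p$. For these, Fill equals the stable integral filling volume [F2, §5].

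When $p=1$, a union of loops can be replaced by a single loop: traverse each $k$ times, join them by fixed arcs run in both directions, and let $k\to\infty$. A small perturbation makes the loop smooth and embedded.

## 3. Proof of Theorem 1

By Lemma 5, the linking form on null-homologous divergence-free fields is bounded on $L^\infty\times L^1$. To bound it on $L^2\times L^2$, we cut a field into pieces of dyadic size that are still divergence-free and null-homologous. We obtain these pieces by duality from a Lipschitz truncation of closed forms. The truncation technique comes from [AF, HK], and the duality step is modelled on Pisier's duality for $K$-closed couples [P]. No pointwise estimate for eigenforms is needed.

In this section constants depend only on $C_0$, and $v=v(r)$. Let $\mathcal Z$ be the space of closed $L^2$ 1-forms, and let $\mathcal X=\mathcal Z^\perp$ be the coexact ones. Put
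$$\Lambda_0=1+\frac{\log2\nu}{r\,h_2}.$$

### 3.1. A representative that is good in both $L^1$ and $L^\infty$

**Lemma 6.** *Let $a\in L^2$ and $b\in L^\infty$ be 1-forms with $a-b\in\mathcal Z$.*

*(a) There is $w\in a+\mathcal Z$ with $\|w\|_1\le C\|a\|_1$ and $\|w\|_\infty\le C(\|b\|_\infty+\|a\|_1/v)$.*

*(b) If $b_1(M)=0$, there is $w\in a+\mathcal Z$ with $\|w\|_1\le C\|a\|_1$ and $\|w\|_\infty\le C\Lambda_0\|b\|_\infty$.*

*Proof.* If $a=0$ or $b=0$, take $w=0$. Otherwise lift to $\hat M$, where $a-b=df$ with $f\in W^{1,2}_{\rm loc}$. Each deck transformation changes $f$ by a constant. We use the precise representative of $f$.

*Step 1: the good set.* Let $\mathcal Ma(x)$ be the supremum of the means of $|a|$ over the balls $B(x,\rho)\subset\hat M$ with $\rho\le12r$. For $s\ge\|b\|_\infty$, let $G_s$ be the set of Lebesgue points of $f$ at which $\mathcal Ma\le s$. This set is deck-invariant. Let $E_s\subset M$ be the image of its complement. We claim that
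$$\operatorname{vol}E_s\le C_1\|a\|_1/s,\tag{2}$$
$$|f(x)-f(y)|\le C_1s\,d(x,y)\qquad(x,y\in G_s,\ d(x,y)\le3r).\tag{3}$$

For (2), let $\mathbb Z^k$ be the deck group. Let $F_j$ be the union of the translates of a bounded fundamental domain by $\{-j,\dots,j\}^k$. The $12r$-neighbourhood of $F_j$ lies in $F_{j+j_0}$, with $j_0$ independent of $j$. Vitali's covering lemma and doubling give
$$(2j+1)^k\operatorname{vol}E_s\le C_0^3s^{-1}(2j+2j_0+1)^k\|a\|_1 .$$
Now let $j\to\infty$.

For (3), note that $\mathcal M(df)\le2s$ on $G_s$, and put $\rho=d(x,y)$. Summing the Poincaré inequality over dyadically shrinking balls bounds both $|f(x)-f_{B(x,2\rho)}|$ and $|f(y)-f_{B(y,\rho)}|$ by $Cs\rho$. Since $B(y,\rho)\subset B(x,2\rho)\subset B(y,4\rho)$, doubling and the Poincaré inequality also bound the difference of these two means by $Cs\rho$.

*Step 2: extension.* Suppose that $f|_{G_s}$ is globally $C's$-Lipschitz. We show that there is $w\in a+\mathcal Z$ with
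$$\|w\|_\infty\le(1+C')s,\qquad\|w\|_1\le\big(1+C_1(1+C')\big)\|a\|_1.\tag{4}$$
If $G_s$ is empty, $w=b$ works by (2). Otherwise set
$$F(x)=\inf_{y\in G_s}\big(f(y)+C's\,d(x,y)\big).$$
This function is $C's$-Lipschitz and equals $f$ on $G_s$. It changes by the same constants as $f$ under deck transformations, so $dF$ descends to an element of $\mathcal Z$. The form $w=b+dF$ satisfies the first bound in (4). It equals $a$ almost everywhere outside $E_s$, so (2) gives the second.

*Step 3: proof of (a).* Take $s=\|b\|_\infty+2C_1\|a\|_1/v$. Then $\operatorname{vol}E_s<v$, so $G_s$ meets every ball of radius $r$ in $\hat M$. Let $x,y\in G_s$ be at distance $\rho>3r$. Divide a minimizing geodesic between them into at most $2\rho/r$ arcs of length at most $r$. Move each interior division point by at most $r$ into $G_s$. Then (3) gives $|f(x)-f(y)|\le6C_1s\rho$, and Step 2 applies.

*Step 4: proof of (b).* Now $\hat M=M$. Put $s=\|b\|_\infty$. If $\|a\|_1\le sv$, part (a) suffices. So assume $\|a\|_1>sv$, that is, $sV<\nu\|a\|_1$.

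Normalize $f$ to have median 0. Let $f^\tau$ be its truncation to $[-\tau,\tau]$, and let $\mu(\tau)=\operatorname{vol}\{|f|>\tau\}$. The function $f-f^\tau$ has median 0. The $L^1$ Poincaré inequality with Cheeger's constant therefore gives
$$h_2\int(|f|-\tau)_+\le\int_{|f|>\tau}|df|\le s\mu(\tau)+\|a\|_1 .$$
With $\ell=4s/h_2$, the left side is at least $4s\mu(\tau+\ell)$. By iteration,
$$s\mu(k\ell)\le4^{-k}sV+\|a\|_1/3 .$$
Choose $k=\lceil\log2\nu\rceil$ and $\tau=k\ell$. Then $s\mu(\tau)\le2\|a\|_1$.

The form $a'=b+df^\tau$ lies in $a+\mathcal Z$. Almost everywhere, it equals $a$ on $\{|f|\le\tau\}$ and $b$ elsewhere. Hence $\|a'\|_1\le3\|a\|_1$.

Apply Step 1 to $(a',b,f^\tau)$ at the level $s'=s+\tau/r\le C\Lambda_0s$. For good points at distance at most $3r$ we have (3). For points further apart, $|f^\tau(x)-f^\tau(y)|\le2\tau\le s'd(x,y)$. So Step 2 applies and proves (b). ∎

### 3.2. Splitting a coexact form

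Fix a smooth $X\in\mathcal X$ with $\|X\|_2=1$, and put $m(t)=\int(|X|-t)_+$. Then $m$ is nonincreasing, and
$$m(t)\le\min(1/t,\|X\|_1),\qquad\int_0^\infty m(t)\,dt=\tfrac12 .$$
For Theorem 1(a), set $(t_0,\Lambda)=(v^{-1/2},1)$. For Theorem 1(b), set $(t_0,\Lambda)=(V^{-1/2},\Lambda_0)$. In either case, for $t\ge t_0$ the form $w$ from the corresponding part of Lemma 6 satisfies
$$t\|w\|_1+m(t)\|w\|_\infty\le C_2t\|a\|_1+C_2\Lambda m(t)\|b\|_\infty,\tag{5}$$
with $C_2\ge1$. In the first case this uses $m(t)/v\le t$.

**Lemma 7.** *For each $t\ge t_0$ there is $X_t\in\mathcal X$ with $\|X_t\|_\infty\le C_2t$ and $\|X-X_t\|_1\le C_2\Lambda m(t)$.*

*Proof.* If $m=m(t)$ is zero, take $X_t=X$. Otherwise consider the convex set
$$\{X'\in\mathcal X:\|X'\|_\infty\le C_2t\}+\{X''\in\mathcal X:\|X''\|_1\le C_2\Lambda m\}.$$
In the Hilbert space $\mathcal X$, the first summand is weakly compact and the second is weakly closed. So the sum is closed. If it does not contain $X$, there is $Y\in\mathcal X$ with
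$$\langle X,Y\rangle>C_2t\,n_1+C_2\Lambda m\,n_\infty.\tag{6}$$
Here $n_1$ and $n_\infty$ are the suprema of $\langle X',Y\rangle$ over $X'\in\mathcal X$ with $\|X'\|_\infty\le1$ and with $\|X'\|_1\le1$, respectively. In particular both are finite.

The annihilator of $\mathcal Z\subset L^1$ is $\mathcal X\cap L^\infty$. Hence $n_1=\inf\{\|a\|_1:a\in Y+\mathcal Z\}$. Extending $\langle\cdot,Y\rangle$ from $\mathcal X$ to $L^1$ by Hahn–Banach gives $b\in Y+\mathcal Z$ with $\|b\|_\infty=n_\infty$. For any $a\in Y+\mathcal Z$, choose $w$ as in (5). Then
$$\langle X,Y\rangle=\langle X,w\rangle\le t\|w\|_1+m\|w\|_\infty\le C_2t\|a\|_1+C_2\Lambda m\,n_\infty .$$
Taking the infimum over $a$ contradicts (6). ∎

### 3.3. Conclusion

On $\mathcal X$, the operator $\operatorname{curl}=\star d$ has a compact self-adjoint inverse $T$ of norm $\lambda_1^{-1/2}$. For $U,Y\in\mathcal X$ with $U$ bounded, we have
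$$h_1|\langle TU,Y\rangle|\le\|U\|_\infty\|Y\|_1.\tag{7}$$
For smooth $U$ this follows from Lemma 5, since $|\langle TU,Y\rangle|\le N(TU)\|Y\|_1$. For bounded $U$, apply the smooth case to $e^{-\epsilon\Delta}U$ and let $\epsilon\to0$. Here we use that on any fixed closed manifold, $\|e^{-\epsilon\Delta}U\|_\infty\le e^{K\epsilon}\|U\|_\infty$ for some $K$.

Let $Q(U)=\langle TU,U\rangle$, and take for $X$ a unit eigenform of curl with $|Q(X)|=\lambda_1^{-1/2}$. Put $t_j=2^jt_0$ and $U_j=X_{t_j}$. Then $U_j=X$ for large $j$. Since $T$ is symmetric, (7) and Lemma 7 give
$$h_1|Q(U_{j+1})-Q(U_j)|=h_1|\langle T(U_{j+1}+U_j),U_{j+1}-U_j\rangle|\le C\Lambda\,t_jm(t_j).$$
Moreover $\sum_jt_jm(t_j)\le2\int_0^\infty m=1$. Finally, $\|U_0\|_1\le C\Lambda\|X\|_1\le C\Lambda\sqrt V$, so $h_1|Q(U_0)|\le C\Lambda t_0\sqrt V$. Summing,
$$h_1\lambda_1^{-1/2}\le C\Lambda\,(1+t_0\sqrt V).$$
The two choices of $(t_0,\Lambda)$ give the two parts of Theorem 1. ∎

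## 4. Proof of Theorem 2

In this section constants depend only on $n$. The argument combines Ledoux's semigroup approach to Buser's inequality [Le] with a weighted estimate of the kind used by Grigor'yan and by Coulhon and Duong [CD].

For $x\in M$ and a unit $q$-covector $\xi$ at $x$, define the $q$-form $k_t$ by $\int\langle k_t,\alpha\rangle=\langle(e^{-t\Delta}\alpha)(x),\xi\rangle$.

**Lemma 8.** *Assume $\operatorname{Ric}\ge-r^{-2}$ and $\mathcal W_q\ge-r^{-2}$. Let $P$ be $d$ or $\delta$, and let $\lambda$ be the least positive eigenvalue of $P^*P$ on $q$-forms. Then*
$$\|Pk_t\|_1\le C\sqrt\nu\;t^{-1/2}e^{-\lambda t/4}\qquad(t>0).$$
*For $t\le r^2$ the factor $\sqrt\nu$ can be omitted.*

*Proof.* Since $k_t=e^{-3t\Delta/4}k_{t/4}$, the Hodge decomposition and the spectral theorem give
$$t^{1/2}\|Pk_t\|_2+t\|P^*Pk_t\|_2\le Ce^{-\lambda t/2}\|k_{t/4}\|_2.\tag{8}$$

First let $t\le r^2$. Put $\rho=d(x,\cdot)$ and $V_t=\operatorname{vol}B(x,\sqrt t)$. By semigroup domination [HSU], $|k_t|$ is at most $e^{t/r^2}$ times the scalar heat kernel. The Li–Yau upper bound [LY] and Bishop–Gromov then give
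$$|k_t|\le CV_t^{-1}e^{-\rho^2/(Ct)},\qquad\operatorname{vol}B(x,s\sqrt t)\le e^{Cs}V_t\quad(s\ge1).$$
Let $\phi=A\rho/\sqrt t$, with $A=A(n)$ large. Summing over annuli,
$$\int e^{-\phi}\le CV_t,\qquad\|e^\phi k_t\|_2+\|k_{t/4}\|_2\le CV_t^{-1/2}.\tag{9}$$
Integration by parts, together with (8) and (9), yields
$$\int e^\phi|Pk_t|^2\le\|e^\phi k_t\|_2\big(\|P^*Pk_t\|_2+At^{-1/2}\|Pk_t\|_2\big)\le\frac{Ce^{-\lambda t/2}}{tV_t}.$$
By Cauchy–Schwarz and (9), $\|Pk_t\|_1^2\le Ct^{-1}e^{-\lambda t/2}$.

For $t\ge r^2$, (9) gives $\|k_{t/4}\|_2\le\|k_{r^2/4}\|_2\le Cv(r)^{-1/2}$. Combine this with (8) and $\|Pk_t\|_1\le\sqrt V\|Pk_t\|_2$. ∎

*Proof of (a).* Let $\omega$ be an exact $(p+1)$-eigenform with eigenvalue $\lambda_p$. For every smooth primitive $\eta$ of $\omega$,
$$e^{-\lambda_pt}\langle\omega(x),\xi\rangle=\int\langle\delta k_t,\eta\rangle .$$
Maximize over $(x,\xi)$ and take the infimum over $\eta$. Lemma 5 gives
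$$h_p\le Ce^{\lambda_pt}\sup_{x,\xi}\|\delta k_t\|_1 .$$
Apply Lemma 8 with $q=p+1$, $P=\delta$ and $\lambda=\lambda_p$. The choice $t=1/\lambda_p$ gives $h_p^2\le C\nu\lambda_p$. The choice $t=(\lambda_p+r^{-2})^{-1}$ gives $h_p^2\le C(\lambda_p+r^{-2})$.

*Proof of (b).* The coexact part of a smooth $p$-form $\beta$ is $\int_0^\infty e^{-t\Delta}\delta d\beta\,dt$. Lemma 8 with $q=p$ and $P=d$ therefore gives
$$N(\beta)\le C\|d\beta\|_\infty\int_0^\infty\sup_{x,\xi}\|dk_t\|_1\,dt\le C\sqrt{\nu/\lambda_p}\;\|d\beta\|_\infty .$$
Now use Lemma 5. ∎

Taking $r$ small in (b) also shows that $h_p>0$ on every closed manifold. This argument is equally valid in dimension 2.

## 5. Proof of Theorem 3

Write $\lambda=\lambda_1$. Let $X\neq0$ satisfy $\operatorname{curl}X=\pm\sqrt\lambda X$. Let $\eta$ be any smooth 1-form with $\operatorname{curl}\eta=X$, and put $\eta_t=e^{-t\Delta}\eta$. Then $|dX|^2=\lambda|X|^2$ and $|d\eta_t|=e^{-\lambda t}|X|$.

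Every 1-form satisfies $|\nabla\alpha|^2\ge\frac12|d\alpha|^2$. So Bochner's formula gives
$$(\partial_t+\Delta)|\eta_t|^2\le2K|\eta_t|^2-e^{-2\lambda t}|X|^2,\qquad\Delta|X|^2\le(\lambda+2K)|X|^2 .$$
The function $\psi(t)=e^{-\lambda t}\int_0^te^{-\lambda s}ds$ solves $\psi'+\lambda\psi=e^{-2\lambda t}$ with $\psi(0)=0$. Hence $u=|\eta_t|^2+\psi|X|^2$ satisfies $(\partial_t+\Delta)u\le2Ku$. By the maximum principle,
$$e^{-2Kt}\psi(t)\|X\|_\infty^2\le\|\eta\|_\infty^2 .$$
Taking the infimum over $\eta$ and using Lemma 5 gives $h_1^2e^{-2Kt}\psi(t)\le1$. With $\mu=\lambda+2K$ and $t=(\log2)/\mu$,
$$e^{-2Kt}\psi(t)\ge e^{-\mu t}\int_0^te^{-\mu s}ds=\frac1{4\mu}.$$
So $h_1^2\le4(\lambda+2K)$. ∎

## 6. Proof of Theorem 4

We bound $h_1$ by Lemma 5. For $\lambda_1$, and for $h_2$ in dimension 3, we use
$$\lambda_1=\inf_\beta\frac{\|d\beta\|_2^2}{\operatorname{dist}_{L^2}(\beta,\mathcal Z)^2},\qquad h_2=\inf_f\frac{\|df\|_1}{\min_c\|f-c\|_1}.$$
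We also use three elementary facts.

**Averaging.** Suppose a circle acts freely and isometrically with orbits of length at most 1, and denote averages by a bar. Then $\|d\bar\beta\|_\infty\le\|d\beta\|_\infty$, and Cartan's formula gives $N(\beta-\bar\beta)\le\|d\beta\|_\infty$. Likewise $\|d\bar f\|_1\le\|df\|_1$ and $\|f-\bar f\|_1\le\|df\|_1$. So, up to an additive 1, it suffices to bound $1/h_1$ and $1/h_2$ on invariant forms and functions. Also, the closed form nearest in $L^2$ to an invariant form is invariant.

**Hardy's inequality.** If $W\ge0$ and $\int_s^TW\le KW(s)$ for $0\le s\le T$, then Fubini's theorem gives $\int_0^T|f-f(0)|W\le K\int_0^T|f'|W$.

**Radial gauge.** Let $\rho\ge1$. Suppose a sphere is covered by two normal balls $U_\pm$ of radius at most $\rho$, on which the radial contractions are $C$-Lipschitz. Suppose they overlap in a connected band of width at least 1 and intrinsic diameter at most $\rho$. Then every 1-form satisfies
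$$N(\beta)\le C'\rho^2\|d\beta\|_\infty.\tag{10}$$
Indeed, the radial primitives $f_\pm$ of $\beta$ satisfy $|\beta-df_\pm|\le C\rho\|d\beta\|_\infty$. After adding a constant to $f_-$, we have $|f_+-f_-|\le2C\rho^2\|d\beta\|_\infty$ on the band. Glue $f_+$ and $f_-$ with a cutoff across the band.

### (a) Heisenberg manifolds

Let $R\ge10$. Let $\tau(t)$ be a unit-scale mollification of $\operatorname{dist}(t,0)$ on $\mathbb R/2R\mathbb Z$. Over the torus $(t,x)\in\mathbb R/2R\mathbb Z\times\mathbb R/\ell\mathbb Z$, take the principal $\mathbb R/2\epsilon\ell\mathbb Z$-bundle of Euler number one, with a connection $\theta$ satisfying $d\theta=(\epsilon/R)\,dt\wedge dx$. Put
$$\xi=dx+\theta,\qquad\zeta=dx-\theta,\qquad a=e^{2\tau},\qquad b=e^{3R/2-\tau},$$
$$g=dt^2+a^2\xi^2+b^2\zeta^2 .$$
Then $d\xi=-d\zeta=\frac\epsilon{2R}dt\wedge(\xi+\zeta)$. Fix $\ell=\ell(R)$ so small that, for all $\epsilon\le1$, the fibres have length at most 1 and the flat tori $\{t=\text{const}\}$ have diameter at most $1/2$. Then take $\epsilon$ small in terms of $R$. Constants in $O_R(\cdot)$ do not depend on $\epsilon$.

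*Geometry.* The structure functions of the orthonormal coframe $dt,a\xi,b\zeta$ are $2\tau'$ and $-\tau'$, up to errors $O_R(\epsilon)$ in $C^1$. So $|\sec|\le C$. The tori have area proportional to $e^\tau$. Hence $R\le D\le R+1$ and $\nu\asymp e^R$. To bound $h_2$, replace a function by its means over the tori, which costs at most $\|df\|_1$ in $L^1$. Then apply Hardy's inequality on the two arcs from $t=R$ to $t=0$. This gives $h_2\ge c$.

*Lower bound for $h_1$.* Let $\beta=\sigma+f\theta$ be invariant, with $\sigma$ and $f$ defined on the base, and suppose $\|d\beta\|_\infty\le1$. We have
$$d\beta=\big(d\sigma+\tfrac\epsilon Rf\,dt\wedge dx\big)+df\wedge\theta,$$
and both summands are $O_R(1)$. So $f=f_0+O_R(1)$, where $f_0$ is the mean of $f$ with respect to $dt\,dx$.

The coefficient of $dt\wedge\zeta$ in $d\beta$ is at most $b$ in absolute value, and its mean is $\epsilon f_0/2R$. Thus
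$$\epsilon|f_0|\le\int b\,dt\le Ce^{3R/2}.$$
It follows that $d\sigma=O_R(1)$. The flat base torus depends only on $R$, so $N(\sigma)=O_R(1)$. Now
$$\beta=-f_0\zeta+f_0\,dx+\sigma+(f-f_0)\theta,\qquad\|\zeta\|_\infty\le Ce^{-R/2}.$$
So $N(\beta)\le Ce^R/\epsilon+O_R(1)$. Hence $h_1\ge c\epsilon e^{-R}$ for small $\epsilon$.

*Upper bound for $\lambda_1$.* Let $\psi_0$ and $\psi_R$ be translates of a fixed unit-mass bump, supported within distance 1 of $t=0$ and $t=R$ respectively. Choose periodic functions $F,G$ of $t$ with $F'=\psi_R-\frac1{2R}$ and $G'=\psi_0-\frac1{2R}$. For $\beta=(1+\epsilon F)\xi+\epsilon G\zeta$ we get
$$d\beta=\epsilon\,dt\wedge(\psi_R\xi+\psi_0\zeta)+O_R(\epsilon^2).$$
Let $J=\big|\int_{t=\rm const}\xi\wedge\zeta\big|$. Since $b/a=e^{3R/2-3\tau}$,
$$\|d\beta\|_2^2=J\epsilon^2\Big(\int\big(\psi_R^2\tfrac ba+\psi_0^2\tfrac ab\big)dt+O_R(\epsilon)\Big)\le CJ\epsilon^2e^{-3R/2}.$$
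An invariant closed form $z$ has $f=f_0=0$, so it comes from the base. Thus $z=z_1dt+z_2(\xi+\zeta)$, and the $x$-mean $k$ of $z_2$ is independent of $t$. By Jensen's inequality,
$$\|\beta-z\|_2^2\ge J\int\Big((1+\epsilon F-k)^2\tfrac ba+(\epsilon G-k)^2\tfrac ab\Big)dt\ge cJe^{3R/2}.$$
Therefore $\lambda_1\le C\epsilon^2e^{-3R}\le Ce^{-R}h_1^2\le Ch_1^2/\nu$. ∎

### (b) Lens spaces

Fix $\kappa$ and put $S=2\kappa L$. Take $L\ge100$ so large that $e^{\kappa L}\ge1/\kappa$ and $e^S\ge L^3$. All constants below are absolute. On $\mathbb R/2L\mathbb Z$ put
$$\tau=\operatorname{dist}(t,0),\qquad A(t)=\min(e^\tau,\kappa^{-1}e^{\kappa\tau}).$$
Then $1=A(0)\le A\le e^S$ and $\int dt/A\le4$. Also $Ae^{-\kappa\tau}$ is nondecreasing in $\tau$.

Let $\Sigma$ be the 2-sphere with metric $ds^2+\varphi(s)^2dt^2$, $|s|\le S'$, where
$$\varphi=\min\big(1,\tfrac\pi L\sinh(S'-|s|)\big).$$
Choose $S'$ so that the corners of $\varphi$ are at $|s|=S+4$, and smooth them within distance 1. So $\Sigma$ is a flat cylinder with two hyperbolic caps, and $S'\le CL$.

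Define $u$ by mollifying $\log u_0$ at unit scale, where
$$u_0=\max\big(A(t)e^{-2|s|},\,e^{-|s|},\,e^{-S}\big).$$
Then $u\asymp u_0$, the first two derivatives of $\log u$ are bounded, and $u=e^{-S}$ for $|s|\ge S+1$.

Let $\chi(s)$ be an even cutoff of fixed shape, decreasing from 1 to 0 as $|s|$ goes from $S+1$ to $S+2$. Put $\Omega=e^S|\chi'|\,ds\wedge dt$, so that $\int\Omega=4Le^S$. Let $\ell=4Le^S/k$, where the integer $k$ is so large that $\ell u\le1$. Let $M\to\Sigma$ be the principal $\mathbb R/\ell\mathbb Z$-bundle with a connection satisfying $d\theta=\Omega$. This is the lens space $L(k,1)$. Give it the metric $g_\Sigma+u^2\theta^2$.

*Geometry.* For $|s|\le S+3$, the structure functions of the coframe $ds,dt,u\theta$ are the derivatives of $\log u$ and $|\chi'|$. They are bounded in $C^1$. Elsewhere the metric is locally a product. So $|\sec|\le C$. Moreover $v(1)\asymp\ell e^{-S}$ and $c\ell\le V\le C\ell L^2e^S$. Hence $\log\nu\asymp\kappa L$ for large $L$.

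*Lower bound for $h_2$.* Let $W=u\varphi$. Up to a constant factor, $We^{|s|}$ is nonincreasing in $|s|$. We have $W\asymp A(t)$ for $|s|\le1$, and $\int W\,ds\asymp A(t)$. For an invariant function $f$, put $f_0(t)=\frac12\int_{-1}^1f\,ds$. Hardy's inequality in $s$ and then in $t$ gives
$$\iint|f-f_0|W\le C\iint|\partial_sf|W,$$
$$\int|f_0-f_0(L)|A\le\frac1\kappa\int|f_0'|A\le\frac C\kappa\iint|df|W .$$
So $h_2\ge c\kappa$.

*Lower bound for $h_1$.* Let $\beta=\sigma+f\theta$ be invariant with $\|d\beta\|_\infty\le1$. Then
$$|df|\le u,\qquad|d\sigma+f\Omega|\le1 .$$
Put $f_\pm=f(\pm(S+1),0)$. On the caps $\{\pm s\ge S+1\}$ we have $f=f_\pm+O(Le^{-S})$. Integrating $df$ along $t=0$ gives $|f_+-f_-|\le C$. Integrating $d\sigma+f\Omega$ over $\Sigma$ gives $2Le^S(f_++f_-)=O(L^2)$. Consequently
$$|f_\pm|\le C,\qquad f\Omega=-e^Sf_+\,d(\chi\,dt)+O(L).$$
So $\sigma'=\sigma-e^Sf_+\chi\,dt$ satisfies $|d\sigma'|\le CL$. Applying (10) on $\Sigma$ gives $N(\sigma')\le CL^3$.

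Integrating $df$ in $s$ from the caps gives $|f|\le C+Cu$, so $|f\theta|=|f|/u\le Ce^S$. Altogether $N(\beta)\le Ce^S$, and hence $h_1\ge ce^{-S}$.

*Upper bound for $\lambda_1$.* Let $f(s)$ be a fixed smooth odd function equal to 1 for $s\ge1$, and put $\beta=f\theta+e^S\chi\,dt$. Then $d\beta=df\wedge\theta$, so
$$\|d\beta\|_2^2\le C\ell\int dt/A\le C\ell .$$
Every invariant closed form is $dF$ for a function $F$ on $\Sigma$. Cauchy–Schwarz in $t$ gives
$$\|\beta+dF\|_2^2\ge\ell\int_{-1}^1\!\int(e^S+\partial_tF)^2u\,dt\,ds\ge\ell\int_{-1}^1\frac{(2Le^S)^2}{\int dt/u}\,ds\ge c\ell L^2e^{2S}.$$
Therefore $\sqrt{\lambda_1}\le Ce^{-S}/L\le Ch_1/L\le C\kappa h_1/\log\nu$. ∎

### (c) Nonnegative curvature

Small eigenvalues on collapsing even-dimensional spheres were found by Takahashi [T]. The point here is that $h_1$ stays bounded below.

Write the round metric on $S^3$ as $g_B+\theta^2$, where $\theta$ is the Hopf connection and $|d\theta|=2$. For $0<\epsilon\le1$, give $S^4$ the metric
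$$dt^2+\sin^2t\,g_B+\varphi^2\theta^2,\qquad\varphi=\frac{\epsilon\sin t}{\sqrt{\epsilon^2+\sin^2t}}.$$
This is the quotient, by the diagonal circle action, of the product of the round $S^4$ with a circle of radius $\epsilon$. So it is smooth and has $\sec\ge0$ by O'Neill's formula. It is at most the round metric, so $D\le\pi$. Estimate (10) applies uniformly to the balls $\{t<2\pi/3\}$ and $\{t>\pi/3\}$. Thus $h_1\ge c$.

The form $\beta=\varphi^2\theta$ is dual to a Killing field, so it is coclosed and hence coexact. We have
$$|d\beta|^2=4\varphi'^2+\frac{4\varphi^4}{\sin^4t}\le\frac{8\epsilon^4}{(\epsilon^2+\sin^2t)^2}.$$
The volume element is proportional to $\varphi\sin^2t\,dt$. Hence $\|\beta\|_2^2\ge c\epsilon^3$, while
$$\|d\beta\|_2^2\le C\epsilon^5\int_0^\pi\frac{dt}{\epsilon^2+\sin^2t}\le C\epsilon^4 .$$
So $\lambda_1\le C\epsilon$.

For $n>4$, multiply by $(\mathbb R/\mathbb Z)^{n-4}$. The form $\beta$ remains coexact. Averaging reduces the bound on $h_1$ to forms $\beta_0+\sum f_i\,dx_i$, with $\beta_0$ and $f_i$ defined on $S^4$. These are handled by (10) and $\operatorname{osc}f_i\le\pi\|df_i\|_\infty$. ∎
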